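\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Q}{\mathbf H}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\G}{\mathbf G_2}
\newcommand{\F}{\mathbf F_4}
\newcommand{\E}[1]{\mathbf E_{#1}}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Taut reducible representations and weights]
{Taut reducible representations of simple groups and relations among weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

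\begin{document}

\begin{abstract}
We give a short proof of Gorodski's classification of the taut reducible
representations of compact simple Lie groups. All the representations outside
the list are excluded by one identity for the third derivative of a height
function. The classification of taut irreducible representations is not used.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a simple proof of the following theorem of
Gorodski~\cite{Go}.

\begin{thm}\label{thm:main}
A reducible orthogonal representation of a compact connected simple Lie group,
without trivial summands, is taut if and only if it appears in the following
table, up to coverings and automorphisms of the group.
{\small
\[ \begin{array}{|c|c|c|}
\hline
\SU n,\ n\geq3 & k\,\CC^n & 1<k<n\\ \hline
\SO n,\ n\geq3,\ n\neq4 & k\,\R^n & k>1\\ \hline
\SP n,\ n\geq1 & k\,\CC^{2n} & k>1\\ \hline
\G & 2\,\R^7 & \\ \hline
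\Spin6 & \R^6\oplus\CC^4 & \\ \hline
\Spin7 & v\,\R^7\oplus\R^8 & v=1,2\\
       & k\,\R^8 & k=2,3\\ \hline
\Spin8 & v\,\R^8_0\oplus\R^8_+ & v=1,2,3\\ \hline
\Spin9 & 2\,\R^{16} & \\ \hline
\end{array}\]}
Here $kV$ is the sum of $k$ copies of $V$. For the spin groups, $\R^6$, $\R^7$,
$\R^8_0$ are the vector representations and $\CC^4$, $\R^8$, $\R^8_+$,
$\R^{16}$ are spin or half-spin representations.
\end{thm}

Following Carter and West~\cite{CW}, a compact submanifold $M$ of a Euclidean
space is \emph{taut} if each squared distance function that is a Morse function
on $M$ has exactly $b(M)$ critical points, where $b(M)$ is the sum of the Betti
numbers over $\Z_2$. If $M$ lies in a sphere about the origin, as orbits do, we
may use the height functions $h_\xi(x)=\ip x\xi$ instead. A representation is
\emph{taut} if all its orbits are. Trivial summands only translate the orbits,
so nothing is lost by omitting them. A recent survey of the subject
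is~\cite{Ce}.

The basic examples, due to Bott and Samelson~\cite{BS}, are the isotropy
representations of symmetric spaces. Gorodski and Thorbergsson~\cite{GT}
determined all taut irreducible representations, in a long argument that begins
by translating a second order condition of Kuiper into restrictions on the
highest weight. Gorodski's proof of Theorem~\ref{thm:main} starts from their
result and from the list of irreducible polar representations~\cite{EH}. It then
examines the possible sums by several methods: slice representations, Poincar\'e
polynomials of orbits, a theorem on the multiplicities of Dupin hypersurfaces,
and explicit computations of normalizers and critical sets with Cayley numbers
and Clifford algebras.

We use a third order condition instead. Height functions on a taut orbit are
Morse--Bott~\cite{Oz}, so their third derivatives vanish along the kernel of the
Hessian. At a suitable sum of weight vectors, this says that a linear relation
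$\sum a_j\lambda_j=0$ among weights implies $\sum a_j\lambda_j^3=0$
(Proposition~\ref{prop:cubic}). To exclude a representation it is then enough to
write down a relation among its weights. This works for arbitrary summands, so
neither~\cite{GT} nor~\cite{EH} is needed, and no critical set has to be
computed. In the other direction, all the orbits in the table, except in the last
row, are linear images of Stiefel manifolds or products of these with spheres.

Several ingredients have precedents. The third order condition is an
infinitesimal form of Pinkall's theorem that taut submanifolds are
Dupin~\cite{Pi}. Sums of weight vectors whose weights do not differ by roots were
used by Dadok and Kac~\cite{DK} to produce minimal vectors. The simplest
representation to which our criterion applies is the torus action
in~\cite[Lemma~1]{Go}, which is treated there by counting critical points. The
proof of Lemma~\ref{lem:stiefel} is taken from~\cite{Go} (see also~\cite{TT}).
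The proof of Proposition~\ref{prop:spin9} uses the reduction principle
of~\cite{GT} with the same subgroups as~\cite{Go}, but with a branching rule in
place of explicit matrices. Our references to~\cite{Go} are to its arXiv version.

\section{Preliminary material}

Apart from standard facts about compact Lie groups, we use three results.

\begin{itemize}
\item (Ozawa~\cite{Oz}) On a compact connected taut submanifold of a sphere, each
component of the critical set of a height function is a submanifold whose tangent
spaces are the kernels of the Hessian.
\item (Bott--Samelson~\cite{BS}) The orbits of the isotropy representation of a
symmetric space are taut.
\item (Floyd~\cite{Fl}) If a finite $2$-group $L$ acts smoothly on a compact
manifold $M$, then its fixed point set satisfies $b(M^L)\leq b(M)$.
\end{itemize}

Our source of taut representations is the following lemma. Let $K$ be $\R$, $\CC$
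or $\Q$, and let $St_l(K^n)$ be the manifold of orthonormal $l$-frames in $K^n$.

\begin{lem}\label{lem:stiefel}
Let a compact connected group $G$ act on $K^n$ by $K$-linear isometries. If $G$
is transitive on each component of $St_l(K^n)$ for all $l\leq\min(k,n)$, then
$k\,K^n$ is taut. This applies to $\SO n$, $\U n$ and $\SP n$ for all $k$, to
$\SU n$ for $k<n$, to $\G$ on $\R^7$ for $k\leq2$, and to $\Spin7$ on $\R^8$ for
$k\leq3$.
\end{lem}

\begin{proof}
View a nonzero $p\in k\,K^n$ as an $n\times k$ matrix of rank $l$, and write
$p=qA$ with $q\in St_l(K^n)$ and $A$ an $l\times k$ matrix of rank $l$. The
component $Gq$ of $St_l(K^n)$ is an orbit of the isotropy representation of the
Grassmannian of $l$-planes in $K^{n+l}$, so it is taut. The injective linear map
$x\mapsto xA$ carries $Gq$ onto $Gp$ and identifies their height functions.
\end{proof}

Our obstruction comes from the next lemma. Elements of the Lie algebra $\Lg$ are
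regarded as skew-symmetric operators on the representation space $V$.

\begin{lem}\label{lem:third}
Let $V$ be a taut representation of a compact connected group $G$, and let
$p,\xi\in V$ and $X\in\Lg$. If
\[ \ip{Yp}\xi=0\quad\text{and}\quad\ip{(XY+YX)p}\xi=0
\qquad\text{for all }Y\in\Lg, \]
then $\ip{X^3p}\xi=0$.
\end{lem}

\begin{proof}
The hypotheses say that $p$ is a critical point of $h_\xi$ on $Gp$ and that $Xp$
is in the kernel of the Hessian. By Ozawa's theorem, the curve
$\gamma(t)=\exp(tX)p$ is tangent at $t=0$ to a critical submanifold, so its
distance from that submanifold is $O(t^2)$. Hence
$h_\xi(\gamma(t))=h_\xi(p)+O(t^4)$. The third derivative of the left side at $0$
is $\ip{X^3p}\xi$.
\end{proof}

From now on $G$ is simple and simply connected, and
$V=V_1\oplus\cdots\oplus V_k$ is an orthogonal sum of $k\geq2$ nontrivial real
irreducible representations. If $V_i$ is of real type, its complexification
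$U_i=\bar U_i$ is irreducible. Otherwise the complexification is a sum
$U_i\oplus\bar U_i$ of two orthogonal irreducible subspaces, whose names we are
free to exchange. We call the subspaces $U_i$, $\bar U_i$ the \emph{constituents}
of $V$. Different subspaces count as different constituents even if they are
isomorphic.

Fix a maximal abelian subalgebra $\Lt\subset\Lg$ and an invariant inner product.
We regard roots and weights as elements of $\Lt$, so that a vector $w$ of weight
$\lambda$ satisfies $Xw=\sqrt{-1}\,\ip\lambda Xw$ for $X\in\Lt$. The weights of
$\bar U_i$ are the negatives of those of $U_i$.

\begin{prop}\label{prop:cubic}
Let $V$ be taut and $X\in\Lt$. For $j=1,\dots,m$, let $\lambda_j$ be a weight of
a constituent $C_j$, and let $a_j>0$. Suppose that
\begin{enumerate}
\item[(i)] $\sum a_j\lambda_j=0$;
\item[(ii)] if $j\neq l$ and $C_j=C_l$, then $\lambda_j-\lambda_l$ is neither a
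root nor zero;
\item[(iii)] if $C_j=\bar C_l$ and $\lambda_j+\lambda_l$ is a root or zero, then
$\ip{\lambda_j}X=\ip{\lambda_l}X$.
\end{enumerate}
Then $\sum a_j\ip{\lambda_j}X^3=0$.
\end{prop}

\begin{proof}
Extend the inner product of $V$ to a complex bilinear form $(\cdot,\cdot)$.
Choose $w_j\in C_j$ of weight $\lambda_j$ with $(w_j,\bar w_j)=a_j$, and write
$w=\sum w_j=p+\sqrt{-1}\,\xi$ with $p,\xi\in V$.

Let $Y\in\Lg$. The vector $Yw_l$ lies in $C_l$, and its weight components differ
in weight from $\lambda_l$ by roots or zero. So (ii) gives $(Yw_l,\bar w_j)=0$
for $j\neq l$, and by (i)
\[ -2\sqrt{-1}\,\ip{Yp}\xi=(Yw,\bar w)=\sqrt{-1}\sum a_j\ip{\lambda_j}Y=0. \]
For the same reason, $(w_j,Yw_l)$ vanishes unless $C_j=\bar C_l$ and
$\lambda_j+\lambda_l$ is a root or zero. It is also antisymmetric in $j$ and $l$.
So by (iii)
\[ (Xw,Yw)=\frac{\sqrt{-1}}2\sum_{j,l}\ip{\lambda_j-\lambda_l}X\,(w_j,Yw_l)=0. \]
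The imaginary part of the left side is $-\ip{(XY+YX)p}\xi$. Thus
Lemma~\ref{lem:third} applies, and
\[ 0=2\ip{X^3p}\xi=\sqrt{-1}\,(X^3w,\bar w)=\sum a_j\ip{\lambda_j}X^3.\qedhere \]
\end{proof}

Two special cases do nearly all the work. Call a set of nonzero weights of $U_i$
\emph{free} if no difference of two of its elements is a root and, in case $V_i$
is of real type, no sum of two distinct elements is a root. A single nonzero
weight is free. Call a nontrivial linear relation among weights of
$U_1,\dots,U_k$ \emph{forbidden} if the weights in it are distinct up to sign and
those taken from each $U_i$ form a free set.

\begin{cor}\label{cor:free}
A taut representation has no forbidden relation.
\end{cor}

\begin{proof}
Let $\sum_{j=1}^m a_j\lambda_j=0$ be a forbidden relation with the fewest terms,
and let $C_j$ be the $U_i$ from which $\lambda_j$ is taken. Whenever $a_j<0$,
replace $(a_j,\lambda_j,C_j)$ by $(-a_j,-\lambda_j,\bar C_j)$. By freeness, (ii)
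holds and (iii) imposes no condition. So $\sum a_j\ip{\lambda_j}X^3=0$ for all
$X\in\Lt$. By minimality, the functions $x_j=\ip{\lambda_j}X$ with $j<m$ are
linearly independent. With $b_j=-a_j/a_m$ we obtain the polynomial identity
\[ \Bigl(\sum_{j<m}b_jx_j\Bigr)^3=\sum_{j<m}b_jx_j^3. \]
It forces $m=2$ and $b_1=\pm1$. Then $\lambda_2=\pm\lambda_1$, a contradiction.
\end{proof}

Call a nonzero $\nu\in\Lt$ a \emph{center} of $V_i$ if it is a convex combination
of weights $\lambda_j$, of constituents $C_j\in\{U_i,\bar U_i\}$, that satisfy
(ii) and $\ip{\lambda_j}\nu=|\nu|^2$. Nonzero weights are centers. So is the
midpoint, if nonzero, of two weights of equal length that do not differ by a root
or that belong to different constituents. The negative of a center is a center.

\begin{cor}\label{cor:center}
Let $V$ be taut. If $\nu$ and $c\nu$ are centers of two different summands $V_i$,
then $c=\pm1$.
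\end{cor}

\begin{proof}
We may assume $c<0$. Substituting the two convex combinations into
$|c|\nu+c\nu=0$ gives a relation satisfying (i) and (ii). For $X=\nu$, the
weights from the first summand all take the value $|\nu|^2$ and those from the
second all take the value $c|\nu|^2$, so (iii) holds. Therefore $|c|+c^3=0$.
\end{proof}

\begin{rmk}\label{rmk:weights}
We use the following standard facts; see~\cite[Ch.~VIII, \S7]{Bou}. If all roots
have the same length, they count as both long and short.
\begin{enumerate}
\item[(a)] The weights of an irreducible module are the Weyl group conjugates of
the dominant weights that lie below its highest weight in the dominance order. If
the module is nontrivial and its weights lie in the root lattice, they include
all short roots. If they do not lie in the root lattice, they include the weights
of the minuscule module in the same class modulo that lattice.
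\item[(b)] The following irreducible modules are not of real type: the
$\SU n$-modules $\Lambda^d\CC^n$, $0<d<n$, unless $n=2d$ with $d$ even; the
modules of $\SP n$, $\E6$ and $\E7$ with weights outside the root lattice; and
the modules of $\Spin n$, $10\leq n\leq13$, with half-integral weights.
\end{enumerate}
\end{rmk}

\section{The classification}

We assume that $V$ is taut and show that it is in the table. The entries of the
table are shown to be taut as they arise. In every relation written below, the
weights are distinct up to sign by inspection. We begin with a lemma that removes
most of the large summands.

\begin{lem}\label{lem:long}
Let $G$ have rank at least two, and let $\theta$ be a long root with coroot
$\theta^\vee$.
\begin{enumerate}
\item[(a)] Every $U_i$ has a weight $\mu$ with $\ip\mu{\theta^\vee}=1$.
\item[(b)] If $\lambda$ is a weight of $U_i$ with $a=\ip\lambda{\theta^\vee}>0$,
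and $2\lambda-a\theta$ is not a root, then $a\theta/2$ is a center of $V_i$.
\item[(c)] No $U_i$ has a long root as a weight.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Remark~\ref{rmk:weights}(a), we can take a minuscule weight, or a short
root other than $\theta$, that makes an acute angle with $\theta$.

(b) Reflecting $\lambda$ in $\theta$ and changing sign gives the weight
$a\theta-\lambda$ of $\bar U_i$. It has the same length as $\lambda$, and the
midpoint of the two is $a\theta/2$.

(c) Suppose that $\theta$, and hence every root, is a weight of $U_1$. Take a
weight $\mu$ of $U_2$ as in (a) and put $\beta=2\mu-\theta$, so that
$\beta\perp\theta$. By Corollary~\ref{cor:center}, $\theta/2$ is not a center of
$V_2$. So $\beta$ is a root, by (b). The vectors $\theta\pm\beta$ are too long to
be roots, so $\{\theta,\beta\}$ is free in $U_1$, and $\theta+\beta=2\mu$ is a
forbidden relation.
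\end{proof}

\subsection{The case $G=\SU2$}

By Corollary~\ref{cor:center}, any two nonzero weights of different summands
agree up to sign. Hence $V$ is $k\,\CC^2$ or $k\,\R^3$. These are the entries for
$\SP1$ and $\SO3$, and they are taut by Lemma~\ref{lem:stiefel}.

\subsection{The case $G=\SU n$, $n=3$ or $n\geq5$}

Let $\e_1,\dots,\e_n$ be the weights of $\CC^n$, and let $\theta=\e_1-\e_2$. The
vector $2\lambda-a\theta$ in Lemma~\ref{lem:long}(b) is orthogonal to $\theta$,
and it is never a root. Indeed, for $n=3$ no root is orthogonal to $\theta$. For
$n\geq5$, if it were $\e_3-\e_4$, say, then $\lambda$ would take the value $1/2$
on the coroot of $\e_3-\e_5$. So Lemma~\ref{lem:long}(a),(b) and
Corollary~\ref{cor:center} give $\ip\lambda{\theta^\vee}\leq1$ for all weights.
Thus every $U_i$ is minuscule, and we may assume that $U_i=\Lambda^{d_i}\CC^n$
with $d_i\leq n/2$ and that $d=d_1$ is the largest of the $d_i$.

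Suppose that $d\geq2$, so that $n\geq5$. The weights of $U_1$ are the sums
$\e_A=\sum_{j\in A}\e_j$ with $|A|=d$. The difference $\e_A-\e_B$ is a root only
if $|A\cap B|=d-1$. If $V_1$ is of real type, so that $n=2d$ with $d$ even, the
sum $\e_A+\e_B$ is a root only if $|A\cap B|=1$. In each case there is a
forbidden relation.
\begin{itemize}
\item $d=d_2=2$. Take $\e_{12}+\e_{34}=\e_{13}+\e_{24}$, with the left side from
$U_1$ and the right side from $U_2$.
\item $d=2$, $d_2=1$. Take $\e_{12}+\e_{34}+\cdots=0$, where for odd $n$ the last
term is the weight $\e_n$ of $U_2$.
\item $d=3$, $n=6$. Take $\e_{123}+\e_{145}+\e_{246}+\e_{356}=0$.
\item $d=3$, $n\geq7$. The $n$ translates of $\{1,2,4\}$ modulo $n$ meet pairwise
in at most one point, and their weights add up to zero.
\item $d=4$, $n=8$. Identify the indices with the points of $\Z_2^3$. The seven
subgroups of order four meet pairwise in two points, so their weights form a free
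orthogonal basis of $\Lt$. Expand in this basis a weight of $U_2$ that is not one
of these seven up to sign.
\item $d\geq4$, $n\geq9$. With $A\subset\{9,\dots,n\}$ of size $d-4$, take
\[ (\e_A+\e_{1256})+(\e_A+\e_{3478})=(\e_A+\e_{1278})+(\e_A+\e_{3456}). \]
The four sets meet pairwise in $d-2$ or $d-4$ points, and $d\geq6$ in the real
case.
\end{itemize}

Hence $V=k\,\CC^n$. If $k\geq n$, then $\e_1+\cdots+\e_n=0$, with the terms taken
from different summands, is forbidden. If $k<n$, then $V$ is taut by
Lemma~\ref{lem:stiefel}.

\subsection{The case $G=\SP n$, $n\geq2$}\label{sec:sp}

Let $\pm\e_1,\dots,\pm\e_n$ be the weights of $\CC^{2n}$. Call $V_i$ even if its
weights lie in the root lattice, and odd otherwise. An odd summand has two
constituents with the same weights, so every nonzero midpoint of two of its
weights of equal length is a center. Its weights include the $\e_j$. They also
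include all vectors obtained from the highest weight $\sum c_j\e_j$ by changing
signs of coordinates. So an odd summand has the centers
\[ \e_1,\qquad\tfrac12(\e_1+\e_2),\qquad c_1\e_1,\qquad c_1\e_1+c_2\e_2. \]

Suppose that $V_1$ is odd. By Corollary~\ref{cor:center}, $\e_1+\e_2$ is not a
center of $V_2$. Since it is a short root, $V_2$ is odd. The same corollary then
gives $c_1=1$ and $c_2=0$ for $V_2$, that is, $V_2=\CC^{2n}$. By symmetry
$V=k\,\CC^{2n}$, which is taut by Lemma~\ref{lem:stiefel}.

Suppose that all summands are even. If $n=2$, every nontrivial even module other
than $\R^5$ has the long root $2\e_1$ as a weight. So Lemma~\ref{lem:long}(c)
gives $V=k\,\R^5$, the entry for $\SO5$, which is taut by
Lemma~\ref{lem:stiefel}. If $n\geq3$, there are short roots with
$\gamma_1+\gamma_2+\gamma_3=0$, and they are weights of all summands. Since
$|\gamma_1-\gamma_2|^2=3|\gamma_1|^2$, the difference $\gamma_1-\gamma_2$ is not
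a root. So $-\gamma_3/2$ is a center of $V_1$ and $\gamma_3$ is a center of
$V_2$, contrary to Corollary~\ref{cor:center}.

\subsection{The case of an exceptional group}

Every nontrivial irreducible $\G$-module other than $\R^7$ has a long root as a
weight, so $V=k\,\R^7$ by Lemma~\ref{lem:long}(c). If $k\geq3$, three short roots
with sum zero, taken from different summands, give a forbidden relation. If
$k=2$, then $V$ is taut by Lemma~\ref{lem:stiefel}.

The group $\F$ is excluded by the argument with $\gamma_1,\gamma_2,\gamma_3$ in
Section~\ref{sec:sp}, and $\E8$ is excluded by Lemma~\ref{lem:long}(c).

For $\E6$ and $\E7$, Lemma~\ref{lem:long}(c) shows that the weights of $U_1$ are
outside the root lattice. So $V_1$ is not of real type, and we may assume that
$U_1$ has all the weights of $\CC^{27}$, respectively $\CC^{56}$. On the
subgroups of maximal rank $\SU6\cdot\SU2$ and $\SU8/\Z_2$, these modules contain
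$\Lambda^2\CC^6$, with trivial action of $\SU2$, and $\Lambda^2\CC^8$. The
weights $\e_{12},\e_{34},\dots$ add up to zero, and their differences are longer
than the roots. This is a forbidden relation.

\begin{rmk}
In~\cite{Go}, the representation $3\,\R^7$ of $\G$ is excluded by comparing the
homology of $\G$ with that of $S^3\times S^5\times S^6$. Over $\Z_2$ these two
spaces have the same Betti numbers~\cite{Bo}, so that comparison does not
suffice. The argument above confirms the conclusion.
\end{rmk}

\subsection{The case $G=\Spin n$, $n\geq6$}

Let $r=\lfloor n/2\rfloor$. The roots are $\pm\e_j\pm\e_l$, together with
$\pm\e_j$ if $n$ is odd.

A summand $V_i$ with integral weights is the vector representation. For suppose
that its highest weight is not $\e_1$. If $n$ is odd or the coordinate sum is
even, then $\e_1+\e_2$ is a weight, contrary to Lemma~\ref{lem:long}(c).
Otherwise $\e_1+\e_2+\e_3$ is a weight of $U_i$, after exchanging $U_i$ and
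$\bar U_i$ if necessary when $n=6$. The four weights $\pm\e_1\pm\e_2\pm\e_3$ with
an even number of minus signs are free and add up to zero, which is forbidden.

The representation $k\,\R^n$ is the entry for $\SO n$, and it is taut by
Lemma~\ref{lem:stiefel}. So assume that $U_1$ has half-integral weights. We write
the vector $\frac12(\pm\e_1\pm\cdots\pm\e_r)$ as its string of signs. A module
with half-integral weights has among its weights all strings if $n$ is odd, and
all strings of one parity if $n$ is even. Strings that differ in at least three
places do not differ by a root.

\subsubsection{$n\geq9$}\label{sec:large}
First, no other summand is $\R^n$. Since $\e_1$ is a weight of $\R^n$, it
suffices by Corollary~\ref{cor:center} to show that $\e_1/2$ is a center of
$V_1$. Take a string $\sigma$ of $U_1$ that begins with $+$.
\begin{itemize}
\item If $n$ or $r$ is odd, reverse the last $r-1\geq3$ signs of $\sigma$. This
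gives a second weight of $U_1$, and the midpoint of the two is $\e_1/2$.
\item If $n$ and $r$ are even and $r\geq8$, divide the last $r-1$ places into
blocks of sizes $1$, $3$, $r-5$. Take $\sigma$ and the three strings obtained by
reversing two of the blocks. These are weights of $U_1$ that differ pairwise in
at least four places, and their average is $\e_1/2$.
\end{itemize}
This leaves $n=12$, which we exclude directly. Divide the six places into three
blocks of size two and form four strings in the same way. They add up to zero and
are free, since $V_1$ is not of real type.

So $U_2$ also has half-integral weights. Suppose that $n\geq10$, and let $a$ be a
string of $r-4\geq1$ plus signs. Choose strings $b$ and $c\neq\pm b$ of length
four such that $(a,\pm b)$ are weights of $U_1$ and $(a,\pm c)$ are weights of
$U_2$. Then
\[ (a,b)+(a,-b)=(a,c)+(a,-c). \]
This sum can be a root only if $r\leq6$, and then neither summand is of real
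type. So the relation is forbidden, and $n\geq10$ does not occur.

\subsubsection{$6\leq n\leq9$}
Put $\delta=\frac12(\e_1+\cdots+\e_r)$, and put $\e_4=0$ if $r=3$. If a summand
with half-integral weights is not a spin or half-spin representation, then its
highest weight has first coordinate at least $3/2$. After an outer automorphism
of $G$ if necessary, it has the four weights $2\e_j-\delta$, $j=1,\dots,4$. Their
differences have a coordinate $\pm2$, their pairwise sums have $r\geq3$ nonzero
coordinates, and their total is zero. This is forbidden.

Hence $V$ is a sum of $v\geq0$ vector representations and $s\geq1$ spin or
half-spin representations. For $n=6$ we choose each half-spin constituent $U_i$
to have the strings with an even number of minus signs, and for $n=8$ we let
$\R^8_+$ have these strings. Each of the following relations is forbidden as soon
as its terms can be taken from different summands:
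\begin{gather}
\e_1=({+}{+}\cdots{+})+({+}{-}\cdots{-}),\label{r1}\\
\e_1+\cdots+\e_r=2\,({+}\cdots{+}),\label{r2}\\
({+}{+}{+})+({+}{-}{-})+({-}{+}{-})+({-}{-}{+})=0\qquad(r=3),\label{r3}\\
\e_1+\e_2=({+}{+}{+}{+})+({+}{+}{-}{-})\qquad(r=4).\label{r4}
\end{gather}

\subsubsection{$n=6$ or $7$}
If $v=0$, then $s\leq3$ by~\eqref{r3}. These are the entries $k\,\CC^4$ for
$\SU4$ and $k\,\R^8$ for $\Spin7$, which are taut by Lemma~\ref{lem:stiefel}. If
$v\geq1$, then $s=1$ by~\eqref{r1} and $v\leq2$ by~\eqref{r2}. To exclude $n=6$,
$v=2$, apply Proposition~\ref{prop:cubic} to
\[ ({+}{+}{+})+({+}{+}{-})+(-\e_1)+(-\e_2)=0, \]
with the first two terms from $U_1$ and $\bar U_1$, and the others from the two
vector summands. On $X=2\e_1$ the terms take the values $1,1,-2,0$. So (iii)
holds, but the sum of the cubes is not zero. The remaining representations are
taut by Proposition~\ref{prop:product} below.

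\subsubsection{$n=8$}
The automorphisms of $G$ induce all permutations of $\R^8_0$, $\R^8_+$ and
$\R^8_-$. By~\eqref{r1}, these three do not all occur. If only one occurs, we are
in the case of $\SO8$. If two occur, then by~\eqref{r4} one of them occurs only
once. So we may assume that $V=v\,\R^8_0\oplus\R^8_+$, and $v\leq3$
by~\eqref{r2}.

\begin{prop}\label{prop:product}
Let $n=6$, $7$ or $8$, and let $S$ be a spin or half-spin representation of
$\Spin n$, of real dimension $8$. If $1\leq v\leq n-5$, then $v\,\R^n\oplus S$ is
taut.
\end{prop}

\begin{proof}
The isotropy group of any point of $v\,\R^n$ contains a conjugate of
$\Spin5=\SP2$, which is transitive on the unit sphere of $S$. So each orbit is
the product of an orbit in $v\,\R^n$, which is taut by Lemma~\ref{lem:stiefel},
with a round sphere or a point. A height function on the product is a sum of
height functions on the factors. The numbers of critical points multiply, and so
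do the sums of the Betti numbers.
\end{proof}

\subsubsection{$n=9$}
By Section~\ref{sec:large}, $V=s\,\R^{16}$. If $s\geq3$, apply
Proposition~\ref{prop:cubic} to
\[ ({+}{+}{+}{+})+({+}{-}{-}{-})+({-}{+}{+}{-})+({-}{-}{-}{+})=0, \]
with the first two terms from $U_1$ and the others from $U_2$ and $U_3$. The
first two strings differ in three places, so (ii) holds. On $X=2\e_1+\e_2-\e_4$
the terms take the values $1,1,0,-2$. So (iii) holds, but the sum of the cubes is
not zero. Hence $s=2$, and the next proposition completes the proof of
Theorem~\ref{thm:main}.

\begin{prop}\label{prop:spin9}
The representation $V=\R^{16}\oplus\R^{16}$ of $G=\Spin9$ is taut.
\end{prop}

\begin{proof}
The isotropy group of a nonzero spinor is $\Spin7$. It acts on $\R^{16}$ as
$\R\oplus\R^7\oplus\R^8$ and on $\R^9$ as $\R\oplus\R^8$, where $\R^8$ is its
spin representation. So a principal isotropy group of $V$ is
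$H=\SU3\subset\G\subset\Spin7$, and $H$ acts on $\R^9$ as $\R^3\oplus\CC^3$. Thus
$H$ is the standard $\SU3$ in $\Spin6=\SU4$. Under
$\Spin3\times\Spin6=\SU2\times\SU4$ we have
\[ \R^{16}=\CC^2\otimes_{\CC}\CC^4,\qquad
\Lg=\mathfrak{su}(2)\oplus\mathfrak{su}(4)\oplus(\R^3\otimes\R^6). \]
Let $L\cong\Z_2^2$ be the group of real diagonal matrices in $H$. It acts on
$\CC^4$ by four distinct characters, one of them trivial, and it fixes no nonzero
vector of $\R^6=\CC^3$. Hence $V^L=V^H=\CC^2\oplus\CC^2$, and $\Lg^L$ is the sum
of $\mathfrak{su}(2)$ and the diagonal matrices of $\mathfrak{su}(4)$. So the
identity component of the centralizer of $L$ acts on $V^L$ as $\U2$.

Let $M$ be any $G$-orbit. The tangent space of $M^L$ at a point $q$ is
$(\Lg q)^L=\Lg^Lq$. So the components of $M^L$ are $\U2$-orbits in
$\CC^2\oplus\CC^2$, and they are taut by Lemma~\ref{lem:stiefel}.

Now let $h_\xi$ be a Morse function on $M$. A small change of $\xi$ does not
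change the number of critical points, so we may assume that $G\xi$ is a principal
orbit. After translating $\xi$, we may assume that its isotropy group is $H$. If
$q\in M$ is critical, then $\ip q{Y\xi}=-\ip{Yq}\xi=0$ for all $Y\in\Lg$. So $q$
lies in the normal space of the principal orbit $G\xi$ at $\xi$, which is fixed
pointwise by $H$. Thus all critical points lie in $M^L$. Since $h_\xi$ is
$L$-invariant, its restriction to $M^L$ is a Morse function with the same
critical points. Their number is therefore $b(M^L)$. This is at most $b(M)$ by
Floyd's inequality, and at least $b(M)$ by the Morse inequalities.
\end{proof}

\end{document}
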